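# A short, self-contained proof of the directed spread theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Urschel proved that an $n\times n$ matrix with entries in $[0,1]$ has spread at most $2n/\sqrt3$, and described the extremal matrices. Their proof reduces the problem to the symmetric case, which had been settled by a long computer-assisted argument. We replace the reduction by a much shorter one, and we give a short elementary proof of the symmetric case. The resulting proof of the full theorem uses only textbook linear algebra and can be checked by hand.

## 1. Introduction

The *spread* $s(A)$ of a square matrix $A$ is the largest distance between two of its eigenvalues. Let $\mathcal M_n$ be the set of $n\times n$ matrices with entries in $[0,1]$, and let $\mathcal M_n^0$ be the subset with zero diagonal. A *maximizer* in either class is a matrix of largest spread in that class. Maximizers exist by compactness. The case $n=1$ is trivial, so we assume $n\ge2$.

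Write $\mathbf 1$ for the all-ones vector, $J=\mathbf 1\mathbf 1^T$, and $\mathbf 1_S$ for the indicator vector of a set $S$. Put
$$A_S=J-\mathbf 1_S\mathbf 1_S^T .$$
Let $G_{n,k}=K_k\vee\overline{K}_{n-k}$ be the join of a clique on $k$ vertices and an independent set on $n-k$ vertices. We identify graphs with their adjacency matrices.

**Theorem 1** (Directed Spread Theorem, Lu and Urschel [4]).

* **(a)** *Every $A\in\mathcal M_n$ satisfies $s(A)\le 2n/\sqrt3$. Equality holds if and only if $3\mid n$ and $A=A_S$ with $|S|=n/3$.*
* **(b)** *For every $n$, every maximizer in $\mathcal M_n$ is symmetric.*
* **(c)** *For all sufficiently large $n$, the only maximizer in $\mathcal M_n^0$, up to relabelling, is $G_{n,\lfloor 2n/3\rfloor}$.*

Dividing a non-zero non-negative matrix by its largest entry gives the form stated in [4]. Up to relabelling, the extremal matrix in (a) is $\left(\begin{smallmatrix}1&1&1\\1&1&1\\1&1&0\end{smallmatrix}\right)\otimes J_{n/3}$.

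### Previous work

Gregory, Hershkowitz and Kirkland [3] conjectured that $G_{n,\lfloor 2n/3\rfloor}$ has the largest spread among graphs on $n$ vertices. Breen, Riasanovsky, Tait and Urschel [1] proved this for large $n$, and they proved (a) for symmetric matrices. Their proof occupies most of a 64-page paper. It passes to graphons, reduces to a $7\times7$ step graphon, and treats 17 cases by interval arithmetic and computer algebra.

Lu and Urschel [4] deduced Theorem 1 from [1]. By a numerical optimization, they bound the distance from the Perron eigenvalue to a non-real eigenvalue by $1.147n$. This bound is too weak for $n=4$, which needs a separate argument with further numerical estimates, rounding, and non-normal eigenvalue perturbation.

I know of no other proof of Theorem 1. The recent preprint [5], of which I have seen only excerpts, studies a weighted version of the undirected problem using graphons. It is not used here.

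### What is new

1. **A shorter reduction to symmetric matrices (Section 2).** A three-line estimate improves $1.147n$ to $9n/8$. This is strong enough for all $n\ge3$ at once, so both the numerical optimization and the special case $n=4$ disappear. If one grants [1], as [4] does, the proof of Theorem 1 ends with Section 2.
2. **A one-page proof of the symmetric bound and its equality case (Section 3).** The idea is to test the positive semidefinite matrix $(\lambda_{\max}I-A)(A-\lambda_{\min}I)$ on the Perron vector of $J-A$. This replaces the graphon analysis and all the computer calculations in [1].

Section 4 derives (c) from the same inequality. Its outline follows the last stage of [1], but every step is proved here, so no result of [1] or [4] is assumed. As in those papers, the threshold for $n$ in (c) is not explicit.

We use three standard facts.

* **Perron–Frobenius.** The spectral radius of a non-negative matrix is an eigenvalue with a non-negative eigenvector.
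* **Schur's inequality.** $\sum_i|\lambda_i|^2\le\|A\|_F^2=\sum_{i,j}A_{ij}^2$ for real $A$, with equality when $A$ is symmetric.
* **Rayleigh's principle.** For symmetric $A$, the extreme values of $f^TAf$ on unit vectors are the extreme eigenvalues, and they are attained only at eigenvectors.

### The examples

Let $1\le k\le n-1$. If $|S|=n-k$, the non-zero eigenvalues of $A_S$ are the roots of $\lambda^2-k\lambda-k(n-k)$. Hence
$$s(A_S)^2=k^2+4k(n-k)=\frac{4n^2-(3k-2n)^2}{3}.\tag{1}$$
So a maximizer in $\mathcal M_n$ has $s^2\ge(4n^2-1)/3$. This exceeds $(9n/8)^2$ whenever $13n^2>64$, that is, for all $n\ge3$.

The extreme eigenvalues of $G_{n,k}$ are the roots of $\lambda^2-(k-1)\lambda-k(n-k)$. Hence
$$s(G_{n,k})^2=(k-1)^2+4k(n-k)=1+\frac{(2n-1)^2-(3k-2n+1)^2}{3}.\tag{2}$$
This is largest exactly when $k=\lfloor2n/3\rfloor$, where $|3k-2n+1|\le1$. So a maximizer in $\mathcal M_n^0$ has $s>(2n-1)/\sqrt3$, which exceeds $9n/8$ for large $n$.

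## 2. Maximizers are symmetric

As in [4], we use the fact that a non-real eigenvalue counts twice in Schur's inequality. The gain comes from a better bound on the sum of the entries, which for $(0,1)$-matrices goes back to Brualdi and Solheid [2].

**Lemma 2.** *If $\lambda,\mu$ are eigenvalues of $A\in\mathcal M_n$ and $\mu$ is not real, then $|\lambda-\mu|\le 9n/8$.*

*Proof.* Let $\rho$ be the spectral radius, and let $Ax=\rho x$ with $x\ge0$ and $\max_i x_i=1$. A row with $x_i=1$ gives $\rho\le\mathbf 1^Tx\le n$. Therefore
$$\sum_{i,j}(1-A_{ij})\ \ge\ \sum_{i,j}(1-A_{ij})x_j=(n-\rho)\mathbf 1^Tx\ \ge\ (n-\rho)\rho .$$
Since $\rho,\mu,\bar\mu$ are distinct eigenvalues, Schur's inequality gives
$$\rho^2+2|\mu|^2\le\sum_{i,j}A_{ij}\le n^2-n\rho+\rho^2 .$$
Thus $\rho\le n-2|\mu|^2/n$, and
$$|\lambda-\mu|\le\rho+|\mu|\le\frac{9n}{8}-\frac2n\Big(|\mu|-\frac n4\Big)^2.\qquad\square$$

The following sign rule appears for graphs in [3] and [1].

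**Lemma 3.** *Let $A$ be a symmetric maximizer in $\mathcal M_n$ or $\mathcal M_n^0$. Let $x\ge0$ and $y$ be unit eigenvectors for its largest and smallest eigenvalues, and put $M_{ij}=x_ix_j-y_iy_j$. For $i\ne j$, either $M_{ij}>0$ and $A_{ij}=1$, or $M_{ij}<0$ and $A_{ij}=0$.*

*Proof.* Every symmetric $A'$ in the same class satisfies
$$\sum_{i,j}A'_{ij}M_{ij}=x^TA'x-y^TA'y\le s(A')\le s(A)=\sum_{i,j}A_{ij}M_{ij}.$$
This proves the claim when $M_{ij}\neq0$. It also shows that $x$ and $y$ are eigenvectors of $A'$ whenever the two ends are equal.

Suppose $M_{ij}=0$. Let $E=e_ie_j^T+e_je_i^T$, and choose $\varepsilon\ne0$ so that $A'=A+\varepsilon E$ is in the class. Then $x$ and $y$ are orthogonal eigenvectors of $E$ with the same eigenvalue $2x_ix_j=2y_iy_j$. The non-zero eigenvalues of $E$ are simple, so $Ex=Ey=0$. Hence $x_i=y_i=0$, and row $i$ of $M$ vanishes.

Now obtain $A'$ from $A$ by setting all off-diagonal entries of row and column $i$ to $1$. Again $x$ must be an eigenvector of $A'$. But $(A'x)_i=\mathbf 1^Tx>0$ while $x_i=0$, a contradiction. $\square$

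**Proposition 4.** *Every maximizer in $\mathcal M_n$ is symmetric. For large $n$, every maximizer in $\mathcal M_n^0$ is the adjacency matrix of an undirected graph.*

*Proof.* Let $A$ be such a maximizer. Its spread is attained by two real eigenvalues. For $n=2$ this holds because the Perron eigenvalue and the trace are real. Otherwise it follows from Lemma 2, since $s(A)>9n/8$ by (1) or (2).

Let $f,h$ be real unit eigenvectors for these two eigenvalues. As in [4], put $H=(A+A^T)/2$. Then
$$s(A)=|f^THf-h^THh|\le s(H),$$
so $H$ is a symmetric maximizer in the same class. By Lemma 3, $H_{ij}\in\{0,1\}$ for $i\neq j$. Since $A_{ij},A_{ji}\in[0,1]$, this forces $A_{ij}=A_{ji}=H_{ij}$. $\square$

This proves Theorem 1(b) and reduces (a) and (c) to symmetric matrices.

## 3. The sharp bound

Let $A\in\mathcal M_n$ be symmetric with $s(A)>n$. Write $\rho$ and $-m$ for its largest and smallest eigenvalues. Since $\rho\le n$, we have $m>0$.

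Let $\beta$ be the largest eigenvalue of the non-negative matrix $B=J-A$. Since $J$ is positive semidefinite, $\beta\ge m$. Put
$$s=\rho+m,\qquad t=\rho-m,\qquad k=n-\beta,\qquad \eta=\max\Big\{0,\ \frac{\rho m}{\beta}-k\Big\}.\tag{3}$$
For $A=A_S$ we have $\beta=|S|$, $t=k$ and $\eta=0$. The next lemma therefore extends formula (1) to an inequality for general $A$.

**Lemma 5.** *With this notation,*
$$s^2\le k^2+4\beta k-(k-t)^2+\tfrac12\eta^2.\tag{4}$$

*Proof.* Let $z\ge0$ satisfy $Bz=\beta z$ and $\mathbf 1^Tz=\beta$. Then
$$Az=\beta(\mathbf 1-z).\tag{5}$$
Since $Az\ge0$, the entries of $z$ lie in $[0,1]$. Hence
$$g:=\sum_i z_i(1-z_i)=\beta-\|z\|^2\ge0 .$$
Write $\sigma=\mathbf 1^TA\mathbf 1$. From (5),
$$\mathbf 1^TAz=\beta k,\qquad \mathbf 1^TA^2z=\beta(\sigma-\beta k),\qquad z^TAz=\beta g,\qquad z^TA^2z=\beta^2(k-g).$$
The matrix
$$F=(\rho I-A)(A+mI)=\rho mI+tA-A^2$$
is positive semidefinite, and the four identities give
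$$z^TFz=\beta(\rho m-\beta k)+g(\beta+\rho)(\beta-m),\tag{6}$$
$$\mathbf 1^TFz=\beta(\rho m+tk+\beta k-\sigma).\tag{7}$$
Both $z^TFz$ and the last term of (6) are non-negative, so $z^TFz\ge\beta^2\eta$.

Let $\theta$ be the second smallest eigenvalue of $A$, counted with multiplicity. (If $n=2$, then $F=0$ and we take $\theta=0$ instead.) Since $F$ vanishes on the eigenspace of $-m$, the matrix $(A-\theta I)F$ is positive semidefinite. Also $\theta+\beta\ge\beta-m\ge0$. By (5) we have $\beta\mathbf 1=(A+\beta I)z$, so
$$\beta\,\mathbf 1^TFz=z^T(A+\beta I)Fz\ \ge\ (\theta+\beta)\,z^TFz\ \ge\ (\theta+\beta)\beta^2\eta .$$
Substitute (7), and use $\sigma\ge\|A\|_F^2\ge\rho^2+m^2+\theta^2=t^2+2\rho m+\theta^2$. This gives
$$tk+\beta k-t^2-\rho m\ \ge\ \theta^2+\theta\eta+\beta\eta\ \ge\ \beta\eta-\tfrac14\eta^2 .$$
By the definition of $\eta$, we also have $\beta k-\rho m\ge-\beta\eta$. Adding these two inequalities yields
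$$2\rho m\le tk-t^2+2\beta k+\tfrac14\eta^2 .$$
Since $s^2=t^2+4\rho m$, this is (4). $\square$

The next lemma concerns real numbers only.

**Lemma 6.** *Let $n,\rho,m,\beta$ be real numbers with $0\le\rho\le n$ and $0<m\le\beta$, and define $s,t,k,\eta$ by (3). If (4) holds and $s\ge2n/\sqrt3$, then*
$$s=\frac{2n}{\sqrt3},\qquad t=\frac{2n}3,\qquad\beta=\frac n3 .$$

*Proof.* Put $d=k-t$, $r=k-2\beta$ and $\Delta=s^2-k^2-4\beta k$. The hypotheses $s^2\ge\frac43(k+\beta)^2$ and (4) say that
$$\tfrac13r^2\le\Delta,\qquad \Delta+d^2\le\tfrac12\eta^2.\tag{8}$$

Suppose $\eta>0$. Then
$$4\beta\eta=4\rho m-4\beta k=\Delta+k^2-t^2=\Delta+2kd-d^2 .$$
Subtract $4\beta d$, and use $2rd\le\frac13r^2+3d^2$ together with (8):
$$4\beta(\eta-d)=\Delta+2rd-d^2\le2\Delta+2d^2\le\eta^2 .$$
By (8), $d\le\eta/\sqrt2<\frac34\eta$, so the left side exceeds $\beta\eta$. Hence $\eta>\beta$. But $\eta=\rho m/\beta-k\le n-k=\beta$, a contradiction.

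So $\eta=0$, and (8) gives $\Delta=d=r=0$. This is the claim. $\square$

**Proof of Theorem 1(a).** By Proposition 4, it suffices to consider a symmetric $A\in\mathcal M_n$ with $s(A)\ge2n/\sqrt3$. Lemmas 5 and 6 give $s(A)=2n/\sqrt3$, which proves the bound.

They also give $\beta=n/3$ and $\rho^2+m^2=(s^2+t^2)/2=8n^2/9$. Now
$$\beta^2\le\|B\|_F^2\le\mathbf 1^TB\mathbf 1\le n^2-\|A\|_F^2\le n^2-\rho^2-m^2,\tag{9}$$
and both ends equal $n^2/9$. Thus $B$ is a symmetric $(0,1)$-matrix of rank one. That is, $B=\mathbf 1_S\mathbf 1_S^T$ with $|S|=\beta=n/3$. The converse follows from (1). $\square$

## 4. Zero diagonal

We now prove Theorem 1(c). For each large $n$, take any maximizer $A\in\mathcal M_n^0$. By Proposition 4 it is a graph, and by (2) it has $s(A)>(2n-1)/\sqrt3>n$. We keep the notation of Section 3 and the vectors $x,y$ of Lemma 3. All asymptotic estimates are for $n\to\infty$ and are uniform over the vertices.

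### Step 1: $A$ is close to some $A_S$

Inequality (4) is homogeneous in $(n,\rho,m,\beta)$, and $\beta/n\ge m/n\ge s/n-1$ is bounded away from $0$. So every limit point of $(\rho,m,\beta)/n$ satisfies the hypotheses of Lemma 6 with $n=1$. Therefore
$$\frac\rho n\to\rho_0=\frac{\sqrt3+1}{3},\qquad \frac mn\to m_0=\frac{\sqrt3-1}3,\qquad\frac\beta n\to\frac13 .$$

The chain (9) still holds, and its ends now differ by $o(n^2)$. Hence $B'=\beta zz^T/\|z\|^2$ satisfies
$$\|B-B'\|_F^2=\|B\|_F^2-\beta^2=o(n^2).$$
By Cauchy–Schwarz, the entry sums of $B'$ and $B$ differ by $o(n^2)$. Thus $\beta^3/\|z\|^2=\beta^2+o(n^2)$, which gives $g=\beta-\|z\|^2=o(n)$.

Let $S=\{v:z_v\ge\frac12\}$. Then $\|z-\mathbf 1_S\|^2\le\|z-\mathbf 1_S\|_1\le2g=o(n)$. It follows that $|S|=n/3+o(n)$ and
$$\|A-A_S\|_F=\|B-\mathbf 1_S\mathbf 1_S^T\|_F=o(n).$$

In particular, $\|A_Sx-\rho x\|$ and $\|A_Sy+my\|$ are $o(n)$. The matrix $A_S$ has just two non-zero eigenvalues, $(\rho_0+o(1))n$ and $-(m_0+o(1))n$. Expanding in an eigenbasis of $A_S$ shows that $x$ and $y$ are within $o(1)$ of corresponding unit eigenvectors, which are constant on $S$ and on its complement.

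To state this explicitly, put $P_v=\sqrt n\,(x_v,y_v)$. For a suitable choice of the sign of $y$,
$$\sum_{v\notin S}\|P_v-U\|^2+\sum_{v\in S}\|P_v-V\|^2=o(n),\tag{10}$$
where
$$U=\tfrac12\Big(\sqrt{3+\sqrt3},\,-\sqrt{3-\sqrt3}\Big),\qquad V=\tfrac1{\sqrt2}\Big(\sqrt{3-\sqrt3},\ \sqrt{3+\sqrt3}\Big).$$
These points solve the limiting eigenvalue equations
$$DU=\tfrac23U+\tfrac13V,\qquad DV=\tfrac23U,\qquad\text{where } D=\operatorname{diag}(\rho_0,-m_0),$$
with the normalization $\frac23U_i^2+\frac13V_i^2=1$ for $i=1,2$. Put $W=U-V$, so that $DW=\frac13V$.

### Step 2: every $P_v$ is close to $U$, $V$ or $W$

The points $P_v$ are bounded, because $\rho|x_v|=|(Ax)_v|\le\sqrt n$ and likewise $m|y_v|\le\sqrt n$.

Suppose $v$ is adjacent to a fraction $p$ of the vertices outside $S$ and to a fraction $q$ of those in $S$. The eigenvalue equations at $v$, together with (10) and Cauchy–Schwarz, give $DP_v=\frac23pU+\frac13qV+o(1)$. That is,
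$$P_v=pV+qW+o(1).\tag{11}$$

Next we use the vertex-cloning argument of [1]. For $u\ne v$, form a graph $A'$ by deleting the edges at $v$ and then joining $v$ to every neighbour of $u$ other than $v$. Let $(f,\lambda)$ be $(x,\rho)$ or $(y,-m)$. Obtain $f'$ from $f$ by replacing $f_v$ with $f_u$, and put $\delta=f_u^2-f_v^2=O(1/n)$. Then
$$\frac{f'^TA'f'}{\|f'\|^2}=\frac{\lambda+2\lambda\delta-2A_{uv}f_uf_v}{1+\delta}=\lambda+\lambda\delta+O(1/n).$$
Since $s(A')\le s(A)$, we get $\rho x_u^2+my_u^2\le\rho x_v^2+my_v^2+O(1/n)$ for all $u,v$. The $n$ numbers $\rho x_v^2+my_v^2$ sum to $s$, so each equals $2/\sqrt3+o(1)$.

Thus $Q(P_v)=2/\sqrt3+o(1)$, where $Q(\xi,\zeta)=\rho_0\xi^2+m_0\zeta^2$. Direct substitution gives $Q(U)=Q(V)=Q(W)=2/\sqrt3$. Since $U=V+W$, it follows that
$$Q(pV+qW)=\tfrac2{\sqrt3}\,(p^2-pq+q^2).$$
By (11), $p^2-pq+q^2=1+o(1)$. On $[0,1]^2$, this strictly convex function attains its maximum $1$ only at the corners $(1,1)$, $(1,0)$ and $(0,1)$. Hence every $P_v$ is within $o(1)$ of $U$, $V$ or $W$.

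Let $a,b,c$ be the numbers of vertices of these three types. By (10), $a=2n/3+o(n)$, $b=n/3+o(n)$ and $c=o(n)$.

### Step 3: the exact structure

The bilinear form $\xi\xi'-\zeta\zeta'$ takes the value $nM_{uv}$ on the pair $P_u,P_v$. Its table of values on $U,V,W$ is
$$\frac{\sqrt3}{2}\begin{pmatrix}1&2&-1\\2&-2&4\\-1&4&-5\end{pmatrix}.$$
No entry is zero, so for large $n$ Lemma 3 determines every adjacency. The graph is $(K_a\cup\overline K_c)\vee\overline K_b$.

Its eigenvalues other than $0$ and $-1$ have eigenvectors that are constant on each of the three classes. So $\rho$ and $-m$ are roots of
$$\chi(\lambda)=\det\left(\lambda I-\begin{pmatrix}a-1&b&0\\a&0&c\\0&b&0\end{pmatrix}\right)=\lambda^3-(a-1)\lambda^2-b(a+c)\lambda+(a-1)bc .$$

Suppose $c>0$. Then $\chi(0)>0$. Since $c<a-1$, we also have $\chi(c)=c^2(c-a+1)-bc(c+1)<0$. As $c<\rho$, the third root $\tau$ of $\chi$ lies in $(0,c)$. Vieta's formulas give
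$$\rho-m=a-1-\tau,\qquad \rho m=b(a+c)+\tau(a-1-\tau).$$
Therefore, by (2),
$$s(A)^2=(a-1+\tau)^2+4b(a+c)-4\tau^2<(a+c-1)^2+4b(a+c)=s(G_{n,a+c})^2 .$$
This contradicts the maximality of $A$.

So $c=0$ and the graph is $G_{n,a}$. By (2), $a=\lfloor2n/3\rfloor$. This completes the proof of Theorem 1. $\square$
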